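# A short proof of Kochanek's theorem on filter bases

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kochanek proved that a basis with respect to a filter of character less than $\mathfrak p$ has continuous coordinate functionals, and is a basis with brackets determined by a member of the filter. We give a short proof that works with finite linear combinations of the basis vectors. It needs no auxiliary Banach space, no completeness argument and no open mapping theorem. Continuity and the brackets both follow from one identity.

## 1. Introduction

Let $X$ be a real or complex Banach space. Filters on $\mathbb N$ are proper and contain the cofinite sets. Given a filter $\mathcal F$ and a sequence $(e_k)$ in $X$, an *$\mathcal F$-expansion* of $x\in X$ is a scalar sequence $(a_k)$ such that
$$\Big\{n:\Big\|x-\sum_{k\le n}a_ke_k\Big\|\le\varepsilon\Big\}\in\mathcal F\qquad\text{for every }\varepsilon>0.$$
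The sequence $(e_k)$ is an *$\mathcal F$-basis* if every $x$ has exactly one $\mathcal F$-expansion $(e_k^*(x))$. The maps $e_k^*$ and $S_nx=\sum_{k\le n}e_k^*(x)e_k$ are then linear. Uniqueness also shows that the $e_k$ are linearly independent and that $e_k^*(e_j)=\delta_{jk}$.

The convention on cofinite sets excludes only a degenerate case. If it fails, some $m$ lies in every member of $\mathcal F$, so $X=\operatorname{span}\{e_1,\dots,e_m\}$. The finite-dimensional case is also set aside in [9].

The *character* $\chi(\mathcal F)$ is the least size of a base of $\mathcal F$, that is, of a family $\mathcal B\subseteq\mathcal F$ such that every member of $\mathcal F$ contains a member of $\mathcal B$. A *pseudointersection* of a family of sets is an infinite set contained, up to finitely many points, in each of them. The uncountable cardinal $\mathfrak p$ is the least size of a family of subsets of $\mathbb N$ whose finite intersections are all infinite and which has no pseudointersection.

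**Theorem 1** (Kochanek [9, Theorem 1]). *Let $\chi(\mathcal F)<\mathfrak p$ and let $(e_k)$ be an $\mathcal F$-basis of $X$. Then every $e_k^*$ is continuous, and there is a set $A=\{n_1<n_2<\cdots\}\in\mathcal F$ such that*
$$x=\lim_{i\to\infty}\sum_{k\le n_i}e_k^*(x)e_k\qquad\text{for every }x\in X.\tag{1}$$
*In particular, $(e_k)$ is an $M$-basis with brackets.*

The last assertion follows from the others: the system is biorthogonal, and (1) shows that the $e_k$ span a dense subspace and that the $e_k^*$ separate points.

### Previous work

For the cofinite filter, Theorem 1 is Banach's theorem on Schauder bases [4]. Kochanek's proof extends the classical renorming argument, in four stages.

1. For each $A\in\mathcal F$, the space $X_A=\{x:\sup_{n\in A}\|S_nx\|<\infty\}$ is shown to be complete in the norm $\sup_{n\in A}\|S_nx\|$. This is the longest part.
2. By the strong form of the open mapping theorem, each $X_A$ is meagre or equal to $X$. Baire's theorem for fewer than $\mathfrak p$ sets, used following a suggestion of Fremlin, gives $X_A=X$ for some $A$.
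3. A second use of the open mapping theorem gives continuity.
4. A separate density argument, due to Kadets, gives (1).

I know of no simpler proof in the literature. Avilés, Kadets, Pérez and Solecki [1] isolated the category property of the filter on which this proof depends. Continuity has since been proved for projective filters under a large cardinal hypothesis by Kania and Swaczyna [8], and for analytic filters in ZFC by de Rancourt, Kania and Swaczyna [11]; see also [2]. Those arguments use descriptive set theory. They assume definability instead of small character, and they do not give brackets, which can fail to exist even for a Borel filter [9, Example 1]. The recent automatic continuity theorem for order bases [3] again uses a complete auxiliary norm and the inverse mapping theorem.

### What is new

We apply the category argument to sets of *finite sums*. This lets us write each vector as a geometrically weighted series of finite sums. The truncation error of a finite sum is eventually zero, so collecting coefficients produces an expansion that converges in the ordinary sense along one fixed $A\in\mathcal F$, with a uniform bound. This removes stage 1, both uses of the open mapping theorem, and stage 4.

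Two ingredients are borrowed. One is the use of category for fewer than $\mathfrak p$ sets, as in [9]. The other is approximation by successive halving, familiar from the Banach–Schauder proof of the open mapping theorem. Both are written out in full. The only outside facts used in Section 2 are the classical Baire theorem and the equivalence of norms in finite dimensions.

Section 3, which is not needed for Theorem 1, records that the argument works without uniqueness of expansions, and finds the optimal cardinal in the theorem.

## 2. The proof

The following lemma is standard. It is quoted in [9] from [7, §22C], and we prove it only to be self-contained.

**Lemma.** *A separable Banach space is not the union of a family $\mathcal N$ of fewer than $\mathfrak p$ closed sets with empty interior.*

*Proof.* Fix a countable base $\mathcal U$ of nonempty open sets. Let $t$ range over the countable set of finite sequences from $\mathcal U$, and let $W_t$ be the union of the terms of $t$. Consider the fewer than $\mathfrak p$ sets
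$$\{t:W_t\cap N=\emptyset\}\quad(N\in\mathcal N),\qquad\{t:W_t\cap U\ne\emptyset\}\quad(U\in\mathcal U).$$
Their finite intersections are infinite, because each $U$ contains a basic set missing any finitely many given $N$, and terms of $t$ may be repeated. Let $\{t_1,t_2,\dots\}$ be a pseudointersection. Each set $\bigcup_{i\ge m}W_{t_i}$ is open and dense, so by Baire's theorem some point lies in infinitely many $W_{t_i}$. This point lies in no $N\in\mathcal N$. ∎

**Proof of Theorem 1.** Let $V$ be the space of finite sums $v=\sum_kv(k)e_k$, and put $P_nv=\sum_{k\le n}v(k)e_k$. Fix a base $\mathcal B$ of $\mathcal F$ with $|\mathcal B|<\mathfrak p$. For $A\in\mathcal B$, define the convex symmetric set
$$C_A=\{v\in V:\ \|v-P_nv\|\le1\text{ for all }n\in A\}.$$

*Step 1: some $\overline{C_A}$ contains a ball about $0$.* Let $x\in X$, and let $s_n$ be the partial sums of an $\mathcal F$-expansion of $x$. Choose $A\in\mathcal B$ with $\|x-s_n\|\le\frac12$ for all $n\in A$. For $m,n\in A$,
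$$\|s_m-P_ns_m\|=\|s_m-s_{\min(m,n)}\|\le1.$$
Thus $s_m\in C_A$ for all $m\in A$. Since $A$ meets every member of $\mathcal F$, we get $x\in\overline{C_A}$.

So the sets $\overline{C_A}$ cover $X$, and in particular $X=\overline V$ is separable. By the Lemma, some $\overline{C_A}$ has nonempty interior. Being convex and symmetric, it contains $\{x:\|x\|\le r\}$ for some $r>0$. Fix this $A$ and this $r$.

*Step 2: every vector in that ball has an expansion converging along $A$.* Let $\|x\|\le r$ and put $x_0=x$. Given $x_j$ with $\|x_j\|\le r$, choose $v_j\in C_A$ with $\|x_j-v_j\|\le r/2$, and put $x_{j+1}=2(x_j-v_j)$. Telescoping gives
$$x=\sum_{j\ge0}2^{-j}v_j .$$
For $n\in A$ we have $\|P_nv_j\|\le\|v_j\|+1\le2r+1$. Hence $\sum_j2^{-j}P_nv_j$ converges in $\operatorname{span}\{e_1,\dots,e_n\}$, and therefore coordinatewise. As $A$ is infinite, $a_k=\sum_j2^{-j}v_j(k)$ exists for every $k$, and
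$$x-\sum_{k\le n}a_ke_k=\sum_{j\ge0}2^{-j}(v_j-P_nv_j)\qquad(n\in A).\tag{2}$$
The $j$th term on the right has norm at most $2^{-j}$, and it vanishes for large $n$ because $v_j$ is a finite sum. So the right side has norm at most $2$ and tends to $0$ as $n\to\infty$ in $A$.

*Step 3: conclusion.* Since $A\in\mathcal F$, the sequence $(a_k)$ is an $\mathcal F$-expansion of $x$. By uniqueness, $a_k=e_k^*(x)$. After scaling, (2) therefore gives both (1) and
$$\|x-S_nx\|\le\tfrac2r\|x\|\qquad(x\in X,\ n\in A).$$
Finally, given $k$, take $n\in A$ with $n\ge k$. Then $e_k^*$ is the bounded map $S_n$ followed by a linear functional on a finite-dimensional space, so it is continuous. ∎

## 3. Two complements

Let $\operatorname{cov}(\mathcal M)$ be the least number of meagre sets covering $\mathbb R$. It is standard that every nonempty Polish space without isolated points gives the same number. The Lemma expresses the known inequality $\mathfrak p\le\operatorname{cov}(\mathcal M)$.

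The first complement concerns expansions that need not be unique. In this setting the maps $S_n$ and the spaces $X_A$ of the original proof are not defined.

**Proposition 2.** *Let $\chi(\mathcal F)<\operatorname{cov}(\mathcal M)$. Suppose that $(e_k)$ is linearly independent and that every $x\in X$ has at least one $\mathcal F$-expansion. Then there are $A\in\mathcal F$ and $K<\infty$ such that every $x$ has an expansion whose partial sums indexed by $A$ converge to $x$ and have norm at most $K\|x\|$. Moreover, Theorem 1 holds with $\operatorname{cov}(\mathcal M)$ in place of $\mathfrak p$.*

*Proof.* Steps 1 and 2 use only linear independence and the existence of expansions. Replace the Lemma by the definition of $\operatorname{cov}(\mathcal M)$, and take $K=1+2/r$. For an $\mathcal F$-basis, Step 3 is unchanged. ∎

The last assertion can also be read off from Kochanek's proof. We now show that, for the conclusion that the brackets lie in $\mathcal F$, this cardinal is optimal.

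We use Bartoszyński's theorem ([5]; see [6, §2.4]): *there is a family $H\subseteq\mathbb N^{\mathbb N}$ of size $\operatorname{cov}(\mathcal M)$ such that, for every $g\in\mathbb N^{\mathbb N}$, some $h\in H$ agrees with $g$ at only finitely many points.* Bases built from two-dimensional blocks like those below also appear in [10].

**Proposition 3.** *There are a filter $\mathcal F$ with $\chi(\mathcal F)=\operatorname{cov}(\mathcal M)$ and an $\mathcal F$-basis of $\ell_1$ for which no $A\in\mathcal F$ satisfies (1).*

*Proof.* Partition $\mathbb N$ into sets $I_k$ with $|I_k|=k^3$. Let $(k_n,\Phi_n)_{n\ge1}$ enumerate all pairs $(k,\Phi)$ in which $\Phi$ is a set of at most $k$ functions $I_k\to\mathbb N$. For $h\in H$, put
$$A_h=\{2n-1:\ h|_{I_{k_n}}\in\Phi_n\}.$$
Every finite intersection of these sets contains numbers $2n-1$ with $k_n$ arbitrarily large. So, together with the cofinite sets, they generate a filter $\mathcal F$ whose members all have this property, and $\chi(\mathcal F)\le\operatorname{cov}(\mathcal M)$.

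Let $(u_n)$ be the unit vector basis of $\ell_1$, and put
$$e_{2n-1}=u_{2n-1},\qquad e_{2n}=u_{2n}-k_nu_{2n-1}.$$
The functionals $e_{2n-1}^*(x)=x_{2n-1}+k_nx_{2n}$ and $e_{2n}^*(x)=x_{2n}$ are continuous and biorthogonal to these vectors. Hence each vector has at most one $\mathcal F$-expansion. The associated partial sums satisfy
$$S_{2n-1}x=\sum_{i\le2n-1}x_iu_i+k_nx_{2n}u_{2n-1}.\tag{3}$$

Fix $x\in\ell_1$ and $\varepsilon>0$, and call $n$ *bad* if $k_n|x_{2n}|>\varepsilon$. For each $k$, at most $k\|x\|/\varepsilon$ bad indices have $k_n=k$. The corresponding sets $\Phi_n$ contain at most $k^2\|x\|/\varepsilon$ functions in total, which is at most $|I_k|$ for large $k$. Assigning a different point of $I_k$ to each of these functions, we obtain $g\in\mathbb N^{\mathbb N}$ that, for every large $k$, agrees somewhere on $I_k$ with each of them.

Take $h\in H$ that agrees with $g$ only finitely often. Then $k_n$ is bounded over the bad $n$ with $2n-1\in A_h$, so there are only finitely many such $n$. By (3), $\|S_mx-x\|\le2\varepsilon$ for all but finitely many $m\in A_h$. Thus $(e_k)$ is an $\mathcal F$-basis.

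Applying (3) to $u_{2n}$ gives $\|S_{2n-1}\|\ge k_n$. Hence $\sup_{m\in A}\|S_m\|=\infty$ for every $A\in\mathcal F$, and the uniform boundedness principle rules out (1). Proposition 2 now forces $\chi(\mathcal F)=\operatorname{cov}(\mathcal M)$. ∎
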